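\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\mr}{\mathrm}

\begin{document}

\title[Laumon local models via an explicit Frobenius splitting]
{Laumon parahoric local models via an explicit Frobenius splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
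The special fibers of the Laumon parahoric local models are quiver Grassmannians for the cyclic quiver.
Feigin, Lanini and P\"utz determined their dimension and irreducible components, showed that the components are normal and Cohen-Macaulay with rational singularities, and found a cellular decomposition.
We give a short proof of this theorem.
The components are obtained from one deformation and one coordinate chart.
Their singularities are controlled by the order of vanishing of an explicit polynomial in the same chart.
No earlier result on Schubert varieties or on orbit closures is used.
\end{abstract}

\maketitle

\section{Introduction}
Local models describe the singularities of integral models of Shimura varieties in terms of linear algebra (see \cite{G01,PRS13}).
In type $A$ their special fibers can often be written as quiver Grassmannians, that is, as varieties of subrepresentations of a fixed representation of a quiver.
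For the Laumon local models with arbitrary parahoric level this point of view was developed by Feigin, Lanini and P\"utz \cite{FLP23b}, following their earlier work \cite{FLP23a} on the Iwahori case.

The data are integers $1\le k\le n$ and $\omega\ge 1$ and a nonempty set $S\subset[n]=\{1,\dots,n\}$ with $r$ elements.
They determine a nilpotent representation $U_{\omega n,S}$ of the equioriented cycle $\Delta_r$ (see Section~\ref{sec:objects}) and the complex projective variety
\[
X_S(k,n,\omega)=\mr{Gr}_{(k\omega,\dots,k\omega)}(U_{\omega n,S}).
\]
The purpose of this paper is to give a simpler proof of the main theorem of \cite{FLP23b}, which reads as follows.

\begin{theoremA}\label{thmA} (Theorem \ref{thm:main})
The irreducible components of $X_S(k,n,\omega)$ correspond bijectively to the $k$-element sets $I\subset[n]$ with $i+1\in I$ (modulo $n$) for all $i\in I\setminus S$.
Each of them has dimension $\omega k(n-k)$, is normal and Cohen-Macaulay, and has rational singularities.
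The attracting sets of the natural $\bC^*$-action form a cellular decomposition of $X_S(k,n,\omega)$.
\end{theoremA}

In \cite{FLP23b} the dimension and the components are deduced from the cases $S=[n]$ and $r=1$ by means of projections, juggling patterns, the moment graph and the poset of cells.
The statement on singularities is taken from \cite{Pue22}, where it is reduced to Kempken's thesis \cite{Ke82} on orbit closures for the cyclic quiver.
A second known route goes through an affine flag variety.
It needs the equality of the admissible and permissible sets \cite{KR00,HN02} and the theorem that affine Schubert varieties have rational singularities \cite{Kum02}.
The Cohen-Macaulay property of the whole special fiber, which is not part of Theorem~\ref{thmA}, is treated in \cite{HR23,HSY26}; these works also build on the geometry of Schubert varieties.

The proof given here needs none of these results and treats all $S$ at once.
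Up to smooth factors, $X_S(k,n,\omega)$ is locally the variety $R$ of representations of $\Delta_r$ of dimension $(k\omega,\dots,k\omega)$ on which all paths of length $\omega r$ vanish.
A single deformation shows that a general point of $R$ is a sum of strings of length $\omega r$.
Near such a point, companion matrices give coordinates in which $R$ is linear.
This yields the components and their dimension.
We then write down a product of corner minors and coefficients of a characteristic polynomial, and estimate its order of vanishing in these coordinates.
The outcome is the following.

\begin{theoremA}\label{thmB} (Theorem \ref{thm:Freg})
Over an algebraically closed field of positive characteristic, every irreducible component of $R$ is strongly $F$-regular.
\end{theoremA}

Besides standard algebraic geometry and the Jordan normal form, we quote two general theorems of commutative algebra, due to Hochster--Huneke and to Smith.
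They are stated in Theorem~\ref{thm:quoted}.

Several of the ideas have earlier sources.
The passage to $R$ is the framing construction of \cite{Re08}, which is also used in \cite{Pue22}.
The deformation is a special cut and paste move in the sense of \cite{FLP23a,FLP23b}, and the fact that the cells are orbits of automorphisms was observed in the same papers.
Our polynomial is a cyclic variant of the construction of Mehta and van der Kallen \cite{MvdK92}, who split the closures of nilpotent conjugacy classes using principal minors.
Recognizing a splitting from its initial term is the method of \cite{Kn09}, and our compatibility argument is a weighted form of the maximal multiplicity argument of \cite{LMP98}.
Proving $F$-regularity with one explicit polynomial goes back to Glassbrenner \cite{Gl96}.
For related recent work see \cite{PTW25} on varieties of complexes and \cite{JPS26} on the $F$-regularity of the variety of nilpotent matrices.
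Our contribution is the polynomial for the cyclic quiver, the weight count of Lemma~\ref{lem:order}, and the resulting direct proof of Theorem~\ref{thmA}.

Section~\ref{sec:QG} contains the definitions and the reduction to $R$.
The components of $R$ are found in Section~\ref{sec:components}, and Theorem~\ref{thmB} is proved in Section~\ref{sec:sing}.
In Section~\ref{sec:geometry} we construct the cells and deduce Theorem~\ref{thmA}.

\section{Quiver Grassmannians and varieties of representations}\label{sec:QG}
All varieties carry the reduced structure.
Until Section~\ref{sec:geometry} the ground field $K$ is an arbitrary algebraically closed field.
We put
\[
\ell:=\omega r,\qquad d:=\omega k,\qquad\text{so that}\quad rd=k\ell .
\]

\subsection{Strings}
The quiver $\Delta_r$ has vertex set $\bZ_r=\bZ/r\bZ$ and arrows $i-1\to i$.
We regard a representation of $\Delta_r$ as a $\bZ_r$-graded vector space $M=\bigoplus_i M_i$ with an operator $x$ of degree one, whose components are $x_i:M_{i-1}\to M_i$.

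A \emph{string} of length $m$ starting at $i$ is a representation with a basis $e,xe,\dots,x^{m-1}e$, where $e\in M_i$ and $x^me=0$.
By the graded Jordan normal form, every finite dimensional representation with $x$ nilpotent is a direct sum of strings.
A string of length $\ell$ has dimension $\omega$ at every vertex.
For $\bk=(k_i)\in\bZ_{\ge0}^{\bZ_r}$ we write $|\bk|=\sum_i k_i$ and denote by $P_\bk$ the direct sum of $|\bk|$ strings of length $\ell$, of which $k_i$ start at $i$.
In $P_\bk$ the kernel and the cokernel of $x_i$ both have dimension $k_i$.
In particular,
\begin{equation}\label{eq:embeds}
P_\bk \text{ embeds into } P_{\bk'} \iff k_i\le k'_i\ \text{ for all } i\in\bZ_r .
\end{equation}

\subsection{The special fibers}\label{sec:objects}
Let $S=\{s_1<\dots<s_r\}$, $s_0:=s_r-n$ and $q_i:=s_i-s_{i-1}$. Then $\bq=(q_i)$ satisfies $|\bq|=n$.

\begin{dfn}
The representation $U=U_{\omega n,S}$ has the basis $v^{(i)}_1,\dots,v^{(i)}_{\omega n}$ at the vertex $i\in\bZ_r$, and $xv^{(i-1)}_j=v^{(i)}_{j+q_i}$, where $v^{(i)}_j:=0$ for $j>\omega n$.
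The variety $X=X_S(k,n,\omega)\subset\prod_i\mr{Gr}_d(U_i)$ consists of the subrepresentations of $U$ of dimension $d$ at every vertex.
\end{dfn}

The basis vectors outside the image of $x$ are the $v_j^{(i)}$ with $j\le q_i$.
For these, $x^{\ell-1}v^{(i)}_j=v^{(i-1)}_{j+\omega n-q_i}\ne0$ and $x^\ell v^{(i)}_j=0$.
So the basis splits into $n$ strings of length $\ell$, and $U\cong P_\bq$.

\subsection{Frames}
Let $E=\bigoplus_{i\in\bZ_r}E_i$ with $E_i=K^d$, and define
\[
V:=\bigoplus_{i\in\bZ_r}\mr{Hom}(E_{i-1},E_i),\quad G:=\prod_{i\in\bZ_r}GL(E_i),\quad R:=\{x\in V: x^\ell=0\}.
\]
The group $G$ acts on $V$ and $R$ by conjugation, and $\dim V=\dim G=rd^2$.
Let $\widetilde X$ be the variety of injective graded linear maps $\phi:E\to U$ whose image is a subrepresentation.
The map $\widetilde X\to X$, $\phi\mapsto\phi(E)$, is the bundle of frames. It is Zariski locally trivial with fiber $G$.

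\begin{lem}\label{lem:frames}
The variety $\widetilde X$ is isomorphic to an open subset of $R\times\bA^{nd}$. Its projection to $R$ consists of those $x$ for which $(E,x)$ embeds into $U$.
\end{lem}
\begin{proof}
Let $Y$ be the variety of pairs $(x,\phi)$, where $x\in R$ and $\phi:(E,x)\to U$ is a morphism of representations.
An injective $\phi$ determines $x$, which depends regularly on $\phi$. Hence $\widetilde X$ is the open subset of $Y$ where $\phi$ is injective.
For $x\in R$, the morphisms from $(E,x)$ to a string with basis $u_0,\dots,u_{\ell-1}$ starting at $i$ are exactly the maps
\[
v\mapsto\sum_{j=0}^{\ell-1}\lambda(x^{\ell-1-j}v)\,u_j,\qquad \lambda\in E_{i-1}^*\subset E^* .
\]
Here $\lambda$ is recovered as the coefficient of $u_{\ell-1}$.
Since $U$ is a sum of $n$ such strings, $Y\cong R\times\bA^{nd}$.
\end{proof}

\section{Irreducible components}\label{sec:components}
For $|\bk|=k$ let $O_\bk\subset R$ be the $G$-orbit formed by the $x$ with $(E,x)\cong P_\bk$, and let $W_\bk$ be its closure.

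\subsection{The companion chart}\label{sec:chart}
Fix $\bk$ and choose $i_1,\dots,i_k\in\bZ_r$ among which each $i$ occurs $k_i$ times.
Label the standard basis of $E$ as $e_{a,j}$, with $a\in[k]$ and $0\le j<\ell$, in such a way that $e_{a,j}\in E_{i_a+j}$.
Introduce a variable $y_{a,b,j}$ whenever $e_{b,j}\in E_{i_a}$. There are $kd$ such variables.
Define $\sigma(y)\in V$ by
\[
\sigma(y)e_{a,j}=e_{a,j+1}\quad(j<\ell-1),\qquad \sigma(y)e_{a,\ell-1}=\sum_{b,j}y_{a,b,j}\,e_{b,j}.
\]
Let $H\subset G$ be the subgroup fixing all $e_{a,0}$. It is an open subset of an affine space.
For $x\in V$ let $g_x$ be the graded endomorphism $e_{a,j}\mapsto x^je_{a,0}$ of $E$, and put
\[
\delta(x):=\det g_x,\qquad \Omega:=\{x\in V:\delta(x)\neq0\}.
\]

\begin{lem}\label{lem:chart}
The map $H\times\bA^{kd}\to\Omega$, $(g,y)\mapsto g\sigma(y)g^{-1}$, is an isomorphism defined over $\bZ$. It identifies $W_\bk\cap\Omega$ with $\{y=0\}$.
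In particular, $\dim W_\bk=rd^2-kd$.
\end{lem}
\begin{proof}
If $x=g\sigma(y)g^{-1}$ with $g\in H$, then $g_x=g$.
Conversely, if $x\in\Omega$, then $g_x\in H$, and $g_x^{-1}xg_x$ sends $e_{a,j}$ to $e_{a,j+1}$ for $j<\ell-1$, so it has the form $\sigma(y)$.
This gives the inverse map.
Finally, $\sigma(0)\in O_\bk$, while $\sigma(y)^\ell e_{a,0}=\sum y_{a,b,j}e_{b,j}$ shows that $\sigma(y)\notin R$ for $y\ne0$.
\end{proof}

\subsection{General representations}
\begin{prop}\label{prop:components}
The irreducible components of $R$ are the varieties $W_\bk$ with $|\bk|=k$, and these are pairwise distinct.
\end{prop}
\begin{proof}
The orbits $O_\bk$ are distinct, irreducible and of the same dimension, so we only have to show that their union is dense.
By semicontinuity, the ranks of $x,x^2,\dots,x^{\ell-1}$ are locally constant on a dense open subset of $R$.
Take $x$ in this subset, decompose $(E,x)$ into strings, and suppose that some string is shorter than $\ell$.

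Write $E=P\oplus C\oplus N$, where $P$ is the sum of the strings of length $\ell$, $C$ is a longest one among the other strings, and $N$ is the sum of the rest.
Let $C$ have length $m<\ell$ and generator $e\in C_i$.
We claim that
\[
x^{\ell-m}:N_{i+m}\to N_i
\]
kills some $v\neq0$.
Indeed, $C\oplus N$ has the same dimension at all vertices, and this dimension is a positive multiple of $\omega$.
Moreover, $\dim C_i=\lceil m/r\rceil$ and $\dim C_{i+m}=\lfloor m/r\rfloor$.
If $r\nmid m$, it follows that $\dim N_{i+m}>\dim N_i$.
If $r\mid m$, the map is a nilpotent endomorphism of $N_i$, and $N_i\ne0$ because $m/r<\omega$.
This proves the claim.

For $t\in K$ let $x(t)\in V$ send $x^{m-1}e$ to $tv$ and agree with $x$ on all other basis vectors of the strings.
Then $x(t)^\ell e=tx^{\ell-m}v=0$. Since $(E,x(t))$ is generated by $e$, $P$ and $N$, we get $x(t)\in R$.
The image of $x(0)^m=x^m$ is $x^mP$, whereas for every $t\ne0$ the image of $x(t)^m$ contains $x^mP\oplus Kv$.
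This contradicts the choice of $x$.
\end{proof}

\section{Frobenius splitting and singularities}\label{sec:sing}

\subsection{Basics on $F$-regularity}
Let $\mr{char}\,K=p>0$ and let $A$ be a finitely generated $K$-algebra without zero divisors.
An additive map $\varphi:A\to A$ is called $p^{-e}$-linear if $\varphi(a^{p^e}b)=a\varphi(b)$ for all $a,b\in A$.
The ring $A$ is \emph{strongly $F$-regular} if every nonzero element is sent to $1$ by some $p^{-e}$-linear map with $e\ge1$.

\begin{thm}[Hochster--Huneke, Smith]\label{thm:quoted}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $h\in A$ be such that $A[1/h]$ is regular and $\varphi(h)=1$ for some $p^{-1}$-linear map $\varphi$. Then $A$ is strongly $F$-regular.
\item Let $B$ be a finitely generated $\bZ$-algebra such that $B\otimes\Fp$ is a strongly $F$-regular domain for almost all $p$. Then $\mr{Spec}(B\otimes\bC)$ has rational singularities; in particular, it is normal and Cohen-Macaulay.
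\end{enumerate}
\end{thm}
Part (a) is \cite[Theorem~3.3]{HH89}.
Part (b) is \cite[Theorem~4.3]{Sm97}. The hypothesis there is that the rings $B/pB$ are $F$-rational, which follows from ours by \cite[Theorem~3.1]{HH89}.

\subsection{The splitting polynomial}
Let $D_{i,m}$ be the lower right $m\times m$ minor of the $d\times d$ matrix $x_i$, with $D_{i,0}=1$. Let $c_m$ be the trace of $\bigwedge^m(x_r\cdots x_1)$; it is $G$-invariant and homogeneous of degree $rm$.

\begin{dfn}
We set
\[
F:=\prod_{m=1}^{d-1}c_m\cdot\prod_{i\in\bZ_r}\prod_{m=1}^{d}D_{i,m}\in K[V],
\]
and denote by $\pi$ the product of all $rd^2$ matrix entries of $x_1,\dots,x_r$.
\end{dfn}

\begin{lem}\label{lem:initial}
Give the entry in row $a$ and column $b$ of each $x_i$ the cost $ab$, and extend this additively to monomials.
Then $\pm\pi$ is the unique cheapest term of the homogeneous polynomial $F$.
\end{lem}
\begin{proof}
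By the rearrangement inequality, the unique cheapest term of a minor is its antidiagonal.
So $D_{i,m}$ contributes the entries of $x_i$ with $a+b=2d+1-m$.
By the Cauchy--Binet formula,
\[
c_m=\sum_{(J_i)}\ \prod_{i\in\bZ_r}\det\big((x_i)_{J_i,J_{i-1}}\big),
\]
where each $J_i$ runs over the $m$-element subsets of $[d]$.
The cost of an antidiagonal is strictly increasing in each row and column index.
Hence the cheapest term occurs only for $J_1=\dots=J_r=[m]$, and $c_m$ contributes the entries of all $x_i$ with $a+b=m+1$.
Altogether each of the values $a+b=2,\dots,2d$ occurs exactly once for each $i$.
\end{proof}

\subsection{The order of vanishing}
Fix $\bk$ with $|\bk|=k$ and factor $F$ in $K[V]$ as
\[
F=fh,\qquad h:=\prod_{i\in\bZ_r}D_{i,d-k_i}.
\]

\begin{lem}\label{lem:smooth}
The open subset $\{h\ne0\}$ of $W_\bk$ is smooth.
\end{lem}
\begin{proof}
If $x\in R$ and $h(x)\neq0$, then $x_i$ has rank at least $d-k_i$, so at most $k_i$ strings of $(E,x)$ start at $i$.
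The lengths of the strings are at most $\ell$ and add up to $rd=k\ell$.
Thus exactly $k_i$ strings start at $i$, all of length $\ell$. So $x$ lies in the orbit $O_\bk$, which is smooth and open in $W_\bk$.
\end{proof}

By Lemma~\ref{lem:chart} we have $K[V]\subset K[\Omega]=K[H][y]$.
Give $y_{a,b,j}$ the weight $\ell-j>0$.
For $u\in K[\Omega]$ let $\nu(u)$ be the smallest weight of a monomial in $y$ occurring in $u$, with $\nu(0)=\infty$. Then $\nu\ge0$ and $\nu(uu')=\nu(u)+\nu(u')$.

\begin{lem}\label{lem:order}
Let $w$ be the sum of the weights of all the variables $y_{a,b,j}$. Then $\nu(f)\ge w$.
\end{lem}
\begin{proof}
There are $\kappa:=\sum_ik_i^2$ variables with $j=0$, each of weight $\ell$.
The involution $y_{a,b,j}\leftrightarrow y_{b,a,\ell-j}$ shows that the other $kd-\kappa$ variables have average weight $\ell/2$. Hence
\[
w=\tfrac\ell2(kd+\kappa).
\]

For $t\in K^*$, the matrix of $t\sigma(y)$ in the basis $t^je_{a,j}$ is $\sigma(y')$, where $y'_{a,b,j}=t^{\ell-j}y_{a,b,j}$.
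Since $c_m$ is $G$-invariant of degree $rm$, it is therefore a polynomial in $y$ alone, homogeneous of weight $rm$. So $\nu(c_m)\ge rm$.

In the $d\times d$ matrix $\sigma(y)_i$, consider the $k_i$ rows indexed by the vectors $e_{b,0}\in E_i$.
Their nonzero entries are variables $y_{a,b,0}$, of weight $\ell$.
A minor of size $d-k_i+s$ uses at least $s$ of these rows.
By the Cauchy--Binet formula, a minor of $x_i=g_i\sigma(y)_ig_{i-1}^{-1}$ is a $K[H]$-linear combination of minors of $\sigma(y)_i$ of the same size.
So $\nu(D_{i,d-k_i+s})\ge s\ell$ for $1\le s\le k_i$.

The product of these minors and of $c_1,\dots,c_{d-1}$ divides $f$. Using $rd=k\ell$ we obtain
\[
\nu(f)\ge r\binom d2+\ell\sum_{i\in\bZ_r}\binom{k_i+1}2=\tfrac\ell2\big(k(d-1)+\kappa+k\big)=w. \qedhere
\]
\end{proof}

\begin{example}
For $r=k=1$ and $\omega=2$, $W_\bk$ is the cone of nilpotent $2\times2$ matrices.
Here $h=x_{22}$ and $f=\mr{tr}\,x\cdot\det x$.
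We have $\sigma(y)=\left(\begin{smallmatrix}0&y_0\\1&y_1\end{smallmatrix}\right)$, where $y_0$ and $y_1$ have weights $2$ and $1$. Thus $f=-y_0y_1$ and $\nu(f)=3=w$.
\end{example}

\subsection{Singularities of the components}
\begin{thm}\label{thm:Freg}
If $\mr{char}\,K=p>0$, then $K[W_\bk]$ is strongly $F$-regular.
\end{thm}
\begin{proof}
Each $u\in K[V]$ can be written uniquely as $\sum_\mu u_\mu^p\,\mu$, where $u_\mu\in K[V]$ and $\mu$ runs over the monomials with all exponents less than $p$.
The map $\Phi(u):=u_{\pi^{p-1}}$ is $p^{-1}$-linear. It extends to a $p^{-1}$-linear map on $K[\Omega]$ by $\Phi(u/\delta^{ps})=\Phi(u)/\delta^s$. Put
\[
\varphi:K[V]\to K[V],\qquad \varphi(u):=\Phi(f^{p-1}h^{p-2}u).
\]
By Lemma~\ref{lem:initial}, the polynomial $F^{p-1}$ is homogeneous and contains $\pi^{p-1}$ with coefficient $1$. Hence $\varphi(h)=\Phi(F^{p-1})=1$.

Let $\fp\subset K[V]$ be the ideal of $W_\bk$, and let $u\in\fp$.
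Then $\nu(u)>0$ by Lemma~\ref{lem:chart}, so Lemma~\ref{lem:order} gives
\[
\nu(f^{p-1}h^{p-2}u)>(p-1)w.
\]
A monomial in $y$ of weight greater than $(p-1)w$ has an exponent which is at least $p$.
Therefore $f^{p-1}h^{p-2}u=\sum_\alpha y_\alpha^pb_\alpha$ with $b_\alpha\in K[\Omega]$, where $y_\alpha$ runs over the variables.
It follows that $\varphi(u)=\sum_\alpha y_\alpha\Phi(b_\alpha)$ vanishes on the dense subset $W_\bk\cap\Omega$ of $W_\bk$.
Thus $\varphi(\fp)\subset\fp$, and $\varphi$ induces a $p^{-1}$-linear map on $K[W_\bk]$ which sends $h$ to $1$.
Now apply Lemma~\ref{lem:smooth} and Theorem~\ref{thm:quoted}(a).
\end{proof}

\begin{cor}\label{cor:rational}
For $K=\bC$ the variety $W_\bk$ is normal and Cohen-Macaulay and has rational singularities.
\end{cor}
\begin{proof}
Let $B$ be the image of $\bZ[V]$ in $\bZ[\Omega]/(y)=\bZ[H]$, so that $B[1/\delta]=\bZ[H]$.
For every $K$, the map $B\otimes K\to K[H]$ is the localization at $\delta$, and its image is $K[W_\bk]$.
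For $K=\bC$ it is injective by flatness, so $B\otimes\bC=\bC[W_\bk]$ is a domain.
Hence $B\otimes\Fp$ is a domain for almost all $p$ \cite[Th\'eor\`eme~9.7.7]{EGA66}.
For such $p$ the localization map is injective as well, so $B\otimes\Fp=\Fp[W_\bk]$.
The claim follows from Theorems~\ref{thm:Freg} and~\ref{thm:quoted}(b).
\end{proof}

\section{Geometry of the special fibers}\label{sec:geometry}
From now on $K=\bC$.

\subsection{Torus action and cells}
As in \cite{FLP23b}, let $z\in\bC^*$ act on $U$ by $z.v^{(i)}_j=z^jv^{(i)}_j$.
Conjugation by $z$ only rescales the maps $x_i$, so $\bC^*$ acts on $X$.
The Bialynicki-Birula decomposition of $X$ is its partition into the attracting sets
\[
C(L^0):=\Big\{L\in X:\lim_{z\to0}z.L=L^0\Big\},\qquad L^0\in X^{\bC^*}.
\]
We say that a vector \emph{begins with} $v_j^{(i)}$ if it lies in $v^{(i)}_j+\mr{span}\{v^{(i)}_l:l>j\}$.
Taking echelon bases, one sees that $\lim_{z\to0}z.L$ is spanned by the basis vectors with which some vector of $L$ begins.
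In particular, the fixed points are spanned by basis vectors and are finite in number.

Let $\Gamma$ be the group of automorphisms $\gamma$ of the representation $U$ such that $\gamma v$ begins with $v$ for every basis vector $v$. It is unipotent.

\begin{prop}\label{prop:cells}
For every fixed point $L^0$ we have $C(L^0)=\Gamma L^0$.
Consequently, the attracting sets are locally closed and isomorphic to affine spaces, and they can be ordered so that the union of every initial segment is closed.
\end{prop}
\begin{proof}
The description of the limit gives $\Gamma L^0\subset C(L^0)$.
Conversely, let $L\in C(L^0)$, and let $u,xu,\dots,x^{\ell-1}u$ be one of the $n$ strings in the basis of $U$.
Its members lying in $L^0$ are the $x^ju$ with $j\ge s$, for some $0\le s\le\ell$.
We claim that there is a vector $u'$ beginning with $u$ such that $x^su'\in L$.
If $s=\ell$, take $u'=u$.
Otherwise choose a vector of $L$ which begins with $x^su$. On the graded piece containing $u$, the map $x^s$ shifts all lower indices by the same amount, and shifting them back gives $u'$.

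For $j<\ell$ the vector $x^ju'$ begins with $x^ju$, and $x^\ell u'=0$.
So the rule $x^ju\mapsto x^ju'$, applied to all strings, defines an element $\gamma\in\Gamma$ with $\gamma L^0\subset L$. Equality holds by dimension.

An orbit of a complex unipotent group is an affine space, and its boundary is a union of orbits of smaller dimension. So it suffices to order the attracting sets by dimension.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
\begin{thm}\label{thm:main}
Let $\omega\ge1$, $k\in[n]$ and $\varnothing\ne S\subset[n]$. The projective variety $X_S(k,n,\omega)$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item its irreducible components are in bijection with the sets $I\in\binom{[n]}k$ such that $i+1\in I$ (modulo $n$) for all $i\in I\setminus S$;
\item every component has dimension $\omega k(n-k)$;
\item every component is normal and Cohen-Macaulay and has rational singularities;
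\item its Bialynicki-Birula decomposition is cellular.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\widetilde X\to X$ is locally trivial with irreducible fiber $G$, taking preimages is a bijection between the components of $X$ and those of $\widetilde X$.
By Lemma~\ref{lem:frames} and Proposition~\ref{prop:components}, the latter are the nonempty ones among the open subsets
\[
\widetilde X_\bk:=\widetilde X\cap(W_\bk\times\bA^{nd})\subset W_\bk\times\bA^{nd},\qquad |\bk|=k.
\]
Such a subset is nonempty if and only if it meets $O_\bk\times\bA^{nd}$, that is, if and only if $P_\bk$ embeds into $U\cong P_\bq$.
By \eqref{eq:embeds}, the components $X_\bk$ of $X$ are thus indexed by the $\bk$ with $|\bk|=k$ and $0\le k_i\le q_i$.

The arcs $\{s_{i-1}+1,\dots,s_i\}$ have sizes $q_i$ and partition $\bZ/n\bZ$.
A $k$-element set $I$ satisfies the condition in (i) exactly when it meets each arc in a final segment.
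Recording the lengths $k_i$ of these segments proves (i).

Part (ii) follows from Lemma~\ref{lem:chart}:
\[
\dim X_\bk=\dim W_\bk+nd-\dim G=(n-k)d=\omega k(n-k).
\]
The three properties in (iii) are local, and they hold for a variety if and only if they hold for its product with a given nonempty smooth variety.
They hold for $W_\bk$ by Corollary~\ref{cor:rational}, hence for $\widetilde X_\bk$, hence for $X_\bk$.
Part (iv) is Proposition~\ref{prop:cells}.
\end{proof}

\end{document}
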